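\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\axiom}[1]{\medskip\noindent\textbf{#1:}}

\title{Pairwise strategy-proof cake-cutting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a cake is divided among agents with piecewise constant valuations, how much can a deterministic rule guarantee if neither one agent nor two agents acting together can gain by lying? We show that such a rule guarantees a positive fraction of the cake to at most one agent. This holds for any number of agents, even if cake may be thrown away and pieces may be arbitrary measurable sets. Hence no weakly group strategy-proof rule, and no obviously strategy-proof rule, approximates proportionality within any constant factor. This settles, for these rules, two questions of Bu, Song, and Tao (2023). For rules that resist only individual lies, the questions remain open. The proof uses Ramsey's theorem to find a long chain of ``threshold'' allocations in the range of every rule with two positive guarantees. We also show that no strategy-proof and non-bossy rule is proportional, whatever the number of agents.
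\end{abstract}

\section{Introduction}

Suppose that a heterogeneous and divisible good, a cake, has to be shared among $n$ agents, each of whom values its parts according to a piecewise constant density. A cake-cutting rule collects these densities and hands each agent a piece, possibly throwing some cake away. The rule is proportional if each agent always receives at least $1/n$ of her value for the whole cake, and $\alpha$-proportional if she always receives at least $\alpha/n$. It is strategy-proof if no agent can gain by lying. This paper is about deterministic rules under which no two agents can gain by lying together either.

On a narrow domain, fairness and incentives go together well. If each density takes a single positive value, besides zero, the rule of \citet{chen2013} is proportional and strategy-proof, and \citet{aziz2014} show that even group strategy-proofness can be achieved. \citet{chen2013} asked whether their result extends to all piecewise constant densities. \citet{bu2023} prove that it does not when there are two agents, even if $\alpha$ is allowed to be slightly below one. They leave two questions open:
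\begin{enumerate}[(Q1)]
\item Is there a strategy-proof and proportional rule for some $n\geq 3$?
\item Is there a strategy-proof and $\alpha$-proportional rule for some $\alpha>0$?
\end{enumerate}
Both questions are hard because a rule has a lot of slack once $n$ is large or $\alpha$ is small. It can take cake from one agent without giving it to a rival, either by discarding it or by passing it to a third party. For homogeneous goods, discarding is known to be a powerful way of providing incentives \citep{cole2013}.

We answer both questions in the negative for rules that are pairwise strategy-proof. This property rules out lies by a single agent, and joint lies by two agents that make both strictly better off. It is weaker than weak group strategy-proofness, and hence weaker than the property attained by \citet{aziz2014}.

Our main result, Theorem \ref{th:main}, applies to every rule. If two agents are each guaranteed a fraction $\gamma$ of the cake, then one of them, or both together, can lie and gain more than $\gamma^3/400$ of the cake each. A complete description of the guarantees compatible with pairwise strategy-proofness follows: at most one of them can be positive (Corollary \ref{cor:char}). In the worst case, therefore, nothing improves on giving the whole cake to one agent.

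The proof has two parts. The first makes no use of incentives. We show that a rule with two positive guarantees reveals, somewhere in its range, how to divide a certain small part of the cake without waste. More precisely, there is an arbitrarily long list of short intervals such that, for each initial segment of the list, some pair of reports gives almost all of that segment to the first agent and almost all of the other intervals to the second (Lemma \ref{lem:chain}). In the second part we consider agents who care almost only about these intervals. They can jointly report their way to any of these allocations, so the rule must be nearly efficient for them. Three preference profiles then suffice to contradict individual incentives.

We add three further results. The impossibility covers obviously strategy-proof rules (Corollary \ref{cor:osp}). Question (Q1) also has a negative answer for non-bossy rules (Theorem \ref{th:bossy}). Finally, if densities have at most $K$ steps, the second-largest guarantee of a pairwise strategy-proof rule is below $8K^{-1/4}$ (Proposition \ref{prop:steps}). We do not settle (Q1) and (Q2) for rules that are only strategy-proof.

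The earlier results that exclude every $\alpha>0$ restrict the outcome or the protocol. They require connected pieces \citep{menon2017}, Pareto optimality \citep{bu2023}, or communication through Robertson--Webb queries \citep{branzei2015}. \citet{bei2017} rule out exact proportionality for non-wasteful and for position-oblivious rules. We impose none of these conditions. The last step of our main proof is an approximate version of the familiar conflict between efficiency and strategy-proofness with two agents and linear preferences \citep{schummer1997}; see also \citet{serizawa2003} on minimum consumption guarantees. Using Ramsey's theorem to make a finite pattern depend only on order is a standard device in complexity theory \citep{yao1981,moran1985}. The new ingredient is Lemma \ref{lem:chain}, which lets us derive the efficiency that this conflict needs instead of assuming it. The proof of Theorem \ref{th:bossy} adapts the two-agent construction of \citet{bu2023}. For related characterizations with indivisible goods, see \citet{amanatidis2017} and \citet{babaioff2024}.

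Section \ref{sec:prelim} sets out the model and the incentive properties. Section \ref{sec:main} recalls three classical rules, constructs the threshold allocations, and proves the main result. Section \ref{sec:further} treats obvious strategy-proofness and non-bossiness, and Section \ref{sec:domain} treats smaller domains. Section \ref{sec:final} summarizes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

The cake is the interval $[0,1]$ and the set of agents is $N=\{1,\dots,n\}$, with $n\geq2$. We write $|S|$ for the Lebesgue measure of a set $S$ and $\one_S$ for its indicator function. Sets that differ by a null set are identified. For a function $w$ on the cake, let $w(S)=\int_S w$.

A \textbf{valuation} is a strictly positive step function $v_i$ with $v_i([0,1])=1$. Let $\V$ be the domain of all valuations. A valuation \textbf{has at most $\boldsymbol K$ steps} if the cake can be partitioned into at most $K$ intervals on each of which it is constant. Let $\V_K$ be the domain of such valuations.

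An \textbf{allocation} is a list of $n$ pairwise disjoint measurable subsets of the cake, called pieces. The pieces need not cover the cake. A \textbf{rule} on a domain $\D$ is a function $\varphi$ that assigns an allocation $\varphi(v)=(\varphi_1(v),\dots,\varphi_n(v))$ to each profile $v\in\D^n$. Unless stated otherwise, $\D=\V$. The rule \textbf{guarantees $\boldsymbol\gamma$ to agent $\boldsymbol i$} if $v_i(\varphi_i(v))\geq\gamma$ for each $v\in\D^n$.

\axiom{$\boldsymbol\alpha$-proportionality} The rule guarantees $\alpha/n$ to each agent. When $\alpha=1$, the rule is \textbf{proportional}.

\begin{remark}
All the properties we consider survive when a rule is restricted to a smaller domain. So our impossibility results on $\V$ also hold if densities may vanish, if they need not be normalized, or if arbitrary non-atomic measures are admitted.
\end{remark}

\subsection{Joint manipulations}

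\begin{definition}
Let $\varphi$ be a rule on $\D$, let $v\in\D^n$, and let $S\subseteq N$ be non-empty. The \textbf{gain} of a report $v'_S\in\D^S$ at $v$ is
\[
\min_{i\in S}\ \big[\,v_i(\varphi_i(v'_S,v_{-S}))-v_i(\varphi_i(v))\,\big].
\]
If the gain is positive, $v'_S$ is a \textbf{manipulation of $\boldsymbol\varphi$ by $\boldsymbol S$ at $\boldsymbol v$}.
\end{definition}

The next three properties are listed from weakest to strongest.

\axiom{Strategy-proofness} There is no manipulation by a single agent.

\axiom{Pairwise strategy-proofness} There is no manipulation by a set of one or two agents.\footnote{Several properties go by this name; see \citet{serizawa2006}. In ours, both members of a pair must gain strictly, and they can neither make side payments nor exchange cake afterwards.}

\axiom{Weak group strategy-proofness} There is no manipulation by any set of agents.

\section{Pairwise strategy-proof rules}\label{sec:main}

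Subsection \ref{sub:three} describes three rules that serve as points of reference. Subsection \ref{sub:chain} studies the range of a rule with two positive guarantees, and Subsection \ref{sub:char} derives the main result. Subsection \ref{sub:indep} examines the role of each assumption.

\subsection{Three classical rules}\label{sub:three}

\begin{itemize}
\item \textbf{Fixed-partition rules.} The allocation is the same at every profile. Such a rule is weakly group strategy-proof. The \textbf{dictatorship} of agent $i$, which always gives her the whole cake, guarantees $1$ to her.

\item \textbf{Cut and choose} ($n=2$). The cake is cut at the point that halves agent 1's reported value, and agent 2 receives a side that he weakly prefers. This rule is proportional, but agent 1 can manipulate it by moving the cut.

\item \textbf{The market rule.} Pieces are those of a competitive equilibrium from equal incomes. This rule is proportional and Pareto optimal, but it is not strategy-proof on $\V$ \citep{aziz2014}.
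\end{itemize}

The range of cut and choose consists of allocations in which one agent gets everything to the left of some point and the other gets everything to the right. We show next that every rule with two positive guarantees contains an approximate copy of this structure.

\subsection{Threshold allocations: definition and existence}\label{sub:chain}

In this subsection there are two agents.

\begin{definition}\label{def:chain}
Let $\psi$ be a two-agent rule, $m$ a positive integer, and $\eta>0$. An \textbf{$\boldsymbol{(m,\eta)}$-chain} of $\psi$ consists of pairwise disjoint intervals $I_1,\dots,I_m$ of positive length and profiles $r^0,\dots,r^m$ such that, for each $t\in\{0,\dots,m\}$, the allocation $(A^t,B^t)=\psi(r^t)$ satisfies
\begin{enumerate}[(i)]
\item $|A^t\cap I_s|\geq(1-\eta)|I_s|$ for each $s\leq t$, and
\item $|B^t\cap I_s|\geq(1-\eta)|I_s|$ for each $s>t$.
\end{enumerate}
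We call $(A^t,B^t)$ the \textbf{threshold allocation} at $t$.
\end{definition}

We use two classical facts. The first follows from Lebesgue's density theorem: if $C$ is a subset of an interval $J$ with $|C|>0$, and $\eta>0$, then there is an interval $I\subseteq J$ of positive length with $|C\cap I|\geq(1-\eta)|I|$. The second is the theorem of \citet{ramsey1930}: for all positive integers $h$, $q$, and $M$ there is an integer $L$ such that, whenever the $h$-element subsets of $\{1,\dots,L\}$ are colored with $q$ colors, some $M$-element set has all its $h$-element subsets of the same color.

\begin{lemma}\label{lem:chain}
Let $\psi$ be a two-agent rule that guarantees $\gamma>0$ to both agents. Then $\psi$ has an $(m,\eta)$-chain for each positive integer $m$ and each $\eta>0$.
\end{lemma}

\begin{proof}
Let $k=\lceil 2m/\gamma\rceil$ and $M=(m+1)(2k+1)$. Let $L$ be given by Ramsey's theorem for $h=2k$, $q=\binom{k}{m}^2$, and this $M$. Divide the cake into $L$ intervals $J_1,\dots,J_L$ of equal length.

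\medskip\noindent\textbf{Step 1: shrinking the intervals.} For each $p\in\{1,\dots,L\}$ we maintain a measurable set $C_p\subseteq J_p$ of positive measure, starting from $C_p=J_p$. We go through the $2k$-element subsets of $\{1,\dots,L\}$ one at a time, in any order.

Let $T=\{p_1<\dots<p_{2k}\}$ be the current subset. For each $a\in\{1,\dots,2k\}$, choose an interval $G_a\subseteq J_{p_a}$ of positive length with $|C_{p_a}\cap G_a|\geq(1-\gamma/4)|G_a|$. Define a profile $r^T\in\V^2$ by
\[
r^T_1=\frac{\gamma}{4}+\frac{1-\gamma/4}{k}\sum_{a=1}^{k}\frac{\one_{G_a}}{|G_a|},
\qquad
r^T_2=\frac{\gamma}{4}+\frac{1-\gamma/4}{k}\sum_{a=k+1}^{2k}\frac{\one_{G_a}}{|G_a|},
\]
and let $(A,B)=\psi(r^T)$. Let $d$ be the number of indices $a\leq k$ with $|A\cap C_{p_a}|>0$. For every other $a\leq k$ we have $|A\cap G_a|\leq(\gamma/4)|G_a|$. By agent 1's guarantee,
\[
\gamma\leq r^T_1(A)\leq\frac{\gamma}{4}+\frac dk+\frac{\gamma}{4},
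\]
so $d\geq\gamma k/2\geq m$. Hence we can choose an $m$-element set $P(T)\subseteq\{1,\dots,k\}$ such that $|A\cap C_{p_a}|>0$ for each $a\in P(T)$. In the same way, choose an $m$-element set $Q(T)\subseteq\{k+1,\dots,2k\}$ such that $|B\cap C_{p_a}|>0$ for each $a\in Q(T)$. Replace $C_{p_a}$ by $C_{p_a}\cap A$ for each $a\in P(T)$, and by $C_{p_a}\cap B$ for each $a\in Q(T)$. Then move on to the next subset.

There are finitely many subsets, so the final sets $C_1,\dots,C_L$ have positive measure. The sets only shrink along the way. Therefore, for each $T=\{p_1<\dots<p_{2k}\}$, the final sets satisfy
\begin{equation}\label{eq:cover}
C_{p_a}\subseteq\psi_1(r^T)\ \text{ for each }a\in P(T),
\qquad
C_{p_a}\subseteq\psi_2(r^T)\ \text{ for each }a\in Q(T).
\end{equation}

\noindent\textbf{Step 2: making the pattern constant.} Color each $T$ with the pair $(P(T),Q(T))$. By the choice of $L$, there is an $M$-element set $H\subseteq\{1,\dots,L\}$ all of whose $2k$-element subsets have the same color $(P,Q)$. For $s\in\{1,\dots,m\}$, let $z_s$ be the element of $H$ in position $s(2k+1)$, in increasing order. Then $H$ has at least $2k$ elements below $z_1$, at least $2k$ strictly between any two consecutive $z_s$, and at least $2k$ above $z_m$.

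\medskip\noindent\textbf{Step 3: reading off the chain.} Fix $t\in\{0,\dots,m\}$. Let $a_1<\dots<a_t$ be $t$ elements of $P$, and let $a_{t+1}<\dots<a_m$ be $m-t$ elements of $Q$. Each element of $P$ is smaller than each element of $Q$, so $a_1<\dots<a_m$. Form $T_t\subseteq H$ by adding to $\{z_1,\dots,z_m\}$ the following elements of $H$: $a_1-1$ of them below $z_1$; $a_{s+1}-a_s-1$ of them between $z_s$ and $z_{s+1}$, for each $s<m$; and $2k-a_m$ of them above $z_m$. Then $T_t$ has $2k$ elements, and $z_s$ is its element in position $a_s$. Put $r^t=r^{T_t}$. Since $T_t$ has color $(P,Q)$, \eqref{eq:cover} gives
\[
C_{z_s}\subseteq\psi_1(r^t)\ \text{ for each }s\leq t,
\qquad
C_{z_s}\subseteq\psi_2(r^t)\ \text{ for each }s>t.
\]
Finally, for each $s$, choose an interval $I_s\subseteq J_{z_s}$ of positive length with $|C_{z_s}\cap I_s|\geq(1-\eta)|I_s|$. These intervals do not depend on $t$, and together with $r^0,\dots,r^m$ they form an $(m,\eta)$-chain.
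\end{proof}

\begin{remark}
One cannot ask for more than thresholds. Under cut and choose, no profile gives agent 1 most of the two outer intervals among three while giving agent 2 most of the middle one.
\end{remark}

\subsection{Characterization}\label{sub:char}

We now return to an arbitrary number of agents.

\begin{theorem}\label{th:main}
Let $\varphi$ be a rule on $\V$ that guarantees $\gamma>0$ to two distinct agents $i$ and $j$. Fix any valuations for the remaining agents. Then, at some profile with these valuations, one of the sets $\{i\}$, $\{j\}$, $\{i,j\}$ has a manipulation of $\varphi$ with gain greater than $\gamma^3/400$.
\end{theorem}

\begin{proof}
Call the two agents 1 and 2. Fixing the other valuations and ignoring the other pieces yields a two-agent rule $\psi$ that guarantees $\gamma$ to both agents. Considering two identical valuations shows that $\gamma\leq1/2$. Let
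\[
\delta=\frac{\gamma^3}{400},\qquad \ell=\lceil1/\delta\rceil,\qquad e=\frac{\gamma}{4},\qquad c=\frac{\gamma}{2}.
\]
Suppose that $\psi$ has no manipulation with gain greater than $\delta$.

By Lemma \ref{lem:chain}, $\psi$ has a $(2\ell,\delta)$-chain, for which we use the notation of Definition \ref{def:chain}. We treat the first $\ell$ intervals as one good and the last $\ell$ as another. The amounts of these goods in a set $S$ are
\[
x(S)=\frac1\ell\sum_{s=1}^{\ell}\frac{|S\cap I_s|}{|I_s|},
\qquad
y(S)=\frac1\ell\sum_{s=\ell+1}^{2\ell}\frac{|S\cap I_s|}{|I_s|}.
\]
For $a,b>0$, let $w_{a,b}$ be the strictly positive step function with
\[
w_{a,b}(S)=a\,x(S)+b\,y(S)+\delta|S|,
\]
and let $v_{a,b}=w_{a,b}/(a+b+\delta)\in\V$. We only use pairs $(a,b)$ with $a+b+\delta\leq2$. Our supposition therefore has the following consequence.
\begin{itemize}
\item[$(*)$] If one or both agents misreport at a profile of such valuations, then at least one of those who misreport gains at most $2\delta$, measured by the corresponding function $w_{a,b}$.
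\end{itemize}

\noindent\textbf{Claim 1. Let $\boldsymbol{(A,B)=\psi(v_{1,e},v_{1,c})}$. Then $\boldsymbol{x(B)\geq\gamma/2}$ and $\boldsymbol{y(B)\geq1-40\delta/\gamma}$.}

\smallskip\noindent Agent 2's guarantee gives $x(B)+c+\delta\geq w_{1,c}(B)\geq\gamma(1+c)$. As $\delta\leq\gamma c$, we obtain $x(B)\geq\gamma-c=\gamma/2$.

Now let $U=x(A)+e\,y(A)$ and $V=x(B)+c\,y(B)$. Since $x(A)\leq1-x(B)$, we have $U\leq1-\gamma/4$. Let $t$ be the smallest integer with $t/\ell>U+4\delta$. Then $t/\ell\leq U+5\delta\leq1$, so $1\leq t\leq\ell$. Consider the joint report $r^t$. For agent 1,
\[
w_{1,e}(A^t)\geq(1-\delta)\frac t\ell>U+3\delta\geq w_{1,e}(A)+2\delta .
\]
By $(*)$, agent 2 gains at most $2\delta$ from this report, so $w_{1,c}(B^t)\leq w_{1,c}(B)+2\delta\leq V+3\delta$. On the other hand,
\[
w_{1,c}(B^t)\geq(1-\delta)\Big(1-\frac t\ell+c\Big)\geq1-\frac t\ell+c-2\delta\geq1+c-U-7\delta .
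\]
Hence
\begin{equation}\label{eq:lower}
U+V\geq1+c-10\delta .
\end{equation}
Because $A$ and $B$ are disjoint, $x(A)+x(B)\leq1$ and $y(A)\leq1-y(B)$. Thus
\begin{equation}\label{eq:upper}
U+V\leq1+e\,(1-y(B))+c\,y(B)=1+c-\frac{\gamma}{4}\,(1-y(B)).
\end{equation}
Inequalities \eqref{eq:lower} and \eqref{eq:upper} give $1-y(B)\leq40\delta/\gamma$, which proves Claim 1.

\medskip\noindent\textbf{Claim 2. Let $\boldsymbol{(A',B')=\psi(v_{c,1},v_{e,1})}$. Then $\boldsymbol{y(A')\geq\gamma/2}$ and $\boldsymbol{x(A')\geq1-40\delta/\gamma}$.}

\smallskip\noindent Exchange the names of the two agents, and reverse the numbering of the intervals and of the thresholds. This turns the chain into a chain of the renamed rule and exchanges $x$ with $y$. Claim 2 then becomes Claim 1.

\medskip To finish, let $(A^\star,B^\star)=\psi(v_{1,e},v_{e,1})$. At this profile, agent 2 can obtain $B$ by reporting $v_{1,c}$. By $(*)$, $w_{e,1}(B^\star)\geq w_{e,1}(B)-2\delta$. By Claim 1,
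\[
e\,x(B^\star)+y(B^\star)\ \geq\ e\,x(B)+y(B)-3\delta\ \geq\ 1+\frac{\gamma^2}{8}-\frac{43\delta}{\gamma}\ =\ 1+\frac{7\gamma^2}{400}\ >\ 1 .
\]
Likewise, agent 1 can obtain $A'$ by reporting $v_{c,1}$, so $(*)$ and Claim 2 give $x(A^\star)+e\,y(A^\star)>1$. Adding these inequalities and using $e\leq1$, we get
\[
x(A^\star)+x(B^\star)+y(A^\star)+y(B^\star)>2 .
\]
This is impossible, since $A^\star$ and $B^\star$ are disjoint.
\end{proof}

Theorem \ref{th:main} determines all the guarantees that pairwise strategy-proof rules can offer.

\begin{corollary}\label{cor:char}
Let $(\gamma_1,\dots,\gamma_n)\in[0,1]^n$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item some pairwise strategy-proof rule on $\V$ guarantees $\gamma_i$ to each agent $i$;
\item some weakly group strategy-proof rule on $\V$ guarantees $\gamma_i$ to each agent $i$;
\item at most one of $\gamma_1,\dots,\gamma_n$ is positive.
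\end{enumerate}
In particular, for each $n\geq2$ and each $\alpha>0$, no pairwise strategy-proof rule on $\V$ is $\alpha$-proportional.
\end{corollary}

\begin{proof}
Statement (ii) implies (i) by definition, and (i) implies (iii) by Theorem \ref{th:main}. If (iii) holds, the dictatorship of an agent with the largest $\gamma_i$ satisfies (ii).
\end{proof}

\begin{remark}
Theorem \ref{th:main} also says something about any strategy-proof and $\alpha$-proportional rule, should one exist. Every two agents can manipulate it together, whatever the others report, with gain greater than $(\alpha/n)^3/400$.
\end{remark}

\subsection{Independence of axioms}\label{sub:indep}

\begin{itemize}
\item Two positive guarantees are needed in Theorem \ref{th:main}, as dictatorships show.

\item Manipulations by single agents cannot be left out of the conclusion. With two agents, the market rule is proportional, and Pareto optimality prevents the pair from manipulating it.

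\item Determinism is needed. \citet{chen2013} and \citet{mossel2010} split the cake into $n$ pieces of equal value according to every report, and assign these pieces uniformly at random. The outcome is always proportional. Each agent's expected value is $1/n$ whatever anyone reports, so no group can gain in expectation.

\item We do not know whether manipulations by pairs can be left out of the conclusion. This is precisely question (Q2).
\end{itemize}

\section{Further impossibilities}\label{sec:further}

We turn to two other common ways of strengthening strategy-proofness.

\subsection{Obvious strategy-proofness}

A rule is \textbf{obviously strategy-proof} if it is implemented by an extensive game form and strategies with the following feature: wherever an agent could first depart from her strategy, the worst outcome from following it is at least as good for her as the best outcome from departing. \citet{li2017} introduces this property and proves that it implies weak group strategy-proofness. Corollary \ref{cor:char} therefore yields the following.

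\begin{corollary}\label{cor:osp}
An obviously strategy-proof rule on $\V$ guarantees a positive fraction of the cake to at most one agent.
\end{corollary}

No restriction is placed on the questions that the game form may ask. In this respect the corollary complements the theorem of \citet{branzei2015}, which concerns Robertson--Webb protocols.

\subsection{Non-bossiness}

In this subsection, pieces are finite unions of intervals, as in \citet{chen2013}. The next property, due to \citet{satterthwaite1981}, says that an agent cannot change other pieces without changing her own.

\axiom{Non-bossiness} For each $v\in\V^n$, each $i\in N$, and each $v_i'\in\V$, if $\varphi_i(v_i',v_{-i})=\varphi_i(v)$, then $\varphi(v_i',v_{-i})=\varphi(v)$.

\medskip To lighten notation, we let any strictly positive step function stand for its normalization. Let $u$ be the constant function $1$. A valuation \textbf{favors} a set $X$ if its smallest value on $X$ exceeds its largest value outside $X$.

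\begin{lemma}\label{lem:lock}
Let $\varphi$ be strategy-proof, non-bossy, and proportional, and let $(X_1,\dots,X_n)=\varphi(u,\dots,u)$. If $v_j$ favors $X_j$ for each $j\geq2$, then $\varphi(u,v_2,\dots,v_n)=(X_1,\dots,X_n)$.
\end{lemma}

\begin{proof}
By proportionality, $|X_j|=1/n$ for each $j$. Change the reports of agents $2,\dots,n$ from $u$ to $v_j$ one at a time. Suppose that the allocation is $(X_1,\dots,X_n)$ just before agent $j$ changes. His valuation is then $u$, so strategy-proofness implies that none of his reports yields a piece longer than $1/n$. Among the sets of length at most $1/n$, the unique best one for $v_j$ is $X_j$, and he can obtain it by reporting $u$. So he still receives $X_j$ after the change. By non-bossiness, the allocation stays the same.
\end{proof}

The rest of the argument follows the two-agent construction of \citet{bu2023}. Lemma \ref{lem:lock} takes the place of the fact that, with two agents, one piece determines the other.

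\begin{theorem}\label{th:bossy}
For each $n\geq2$, no rule on $\V$ whose pieces are finite unions of intervals is strategy-proof, non-bossy, and proportional.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is such a rule, and let $X_1,\dots,X_n$ be as in Lemma \ref{lem:lock}. Put $Z=[0,1]\setminus X_1$, $\zeta=|Z|=1-1/n$, and $\varepsilon=1/(4n^4)$. For $j\geq2$, define
\[
f_j=\one_Z+\varepsilon\one_{X_1}+\varepsilon\one_{X_j}.
\]
Then $f_j$ favors $X_j$, and $\one_Z\leq f_j\leq\one_Z+\varepsilon$. By proportionality, whenever agent $j$ reports $f_j$, his piece $D_j$ satisfies
\begin{equation}\label{eq:others}
|D_j\cap Z|\geq\zeta/n-\varepsilon .
\end{equation}

\noindent\textbf{Step 1: agent 1 can obtain her share of both $\boldsymbol Z$ and $\boldsymbol{X_1}$.} Let $g_0=\one_Z+\frac12\one_{X_1}$ and $A=\varphi_1(g_0,f_2,\dots,f_n)$. Write $T=A\cap X_1$ and $z=|A\cap Z|$. By Lemma \ref{lem:lock}, $\varphi_1(u,f_2,\dots,f_n)=X_1$, so strategy-proofness gives $|A|\leq1/n$. This inequality and proportionality read
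\[
z+|T|\leq\frac{\zeta}{n}+\frac1{n^2},
\qquad
z+\frac{|T|}{2}\geq\frac{\zeta}{n}+\frac1{2n^2}.
\]
Subtracting the first from twice the second gives $z\geq\zeta/n$. By \eqref{eq:others}, $z\leq\zeta/n+(n-1)\varepsilon$. The second inequality then gives
\[
|T|\geq\frac1{n^2}-2(n-1)\varepsilon\geq\frac1{2n^2}.
\]

\noindent\textbf{Step 2: a bound on the options of agent 2.} Let $g=g_0+\one_A+(2/\varepsilon)\one_T$, and let $(\widetilde A,\widetilde B)$ be the pieces of agents 1 and 2 at $(g,f_2,\dots,f_n)$. Strategy-proofness gives $g(\widetilde A)\geq g(A)$ and $g_0(A)\geq g_0(\widetilde A)$, so $(g-g_0)(\widetilde A)\geq(g-g_0)(A)$. The function $g-g_0$ is positive on $A$ and zero elsewhere. Hence $\widetilde A\supseteq A$, and $|\widetilde A\cap Z|\geq\zeta/n$. Applying \eqref{eq:others} to the agents $j\geq3$, we get $|\widetilde B\cap Z|\leq\zeta/n+(n-2)\varepsilon$. By strategy-proofness, every piece $B$ that agent 2 can obtain when the others report $(g,f_3,\dots,f_n)$ satisfies
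\begin{equation}\label{eq:options}
|B\cap Z|\leq f_2(B)\leq f_2(\widetilde B)\leq\zeta/n+(n-1)\varepsilon .
\end{equation}

\noindent\textbf{Step 3: the contradiction.} Let $f_2'$ be equal to $1$ on $T$ and to $f_2$ elsewhere. It still favors $X_2$, so Lemma \ref{lem:lock} gives $\varphi_1(u,f_2',f_3,\dots,f_n)=X_1\supseteq T$. Let $(A',B')$ be the pieces of agents 1 and 2 at $(g,f_2',f_3,\dots,f_n)$. By strategy-proofness and $g\leq2+(2/\varepsilon)\one_T$,
\[
\frac2\varepsilon\,|T|\leq g(X_1)\leq g(A')\leq2+\frac2\varepsilon\,|A'\cap T| .
\]
Thus $|B'\cap T|\leq|T\setminus A'|\leq\varepsilon$. Since $f_2'\leq\one_Z+\one_T+\varepsilon$, inequality \eqref{eq:options} gives
\[
f_2'(B')\leq\frac{\zeta}{n}+(n+1)\varepsilon<\frac{\zeta}{n}+\frac1{2n^3}.
\]
But proportionality requires $f_2'(B')\geq(\zeta+|T|)/n\geq\zeta/n+1/(2n^3)$.
\end{proof}

\section{Smaller domains}\label{sec:domain}

Some restrictions on valuations do restore positive guarantees. One is the single-height domain of \citet{chen2013} and \citet{aziz2014}. Another is a bound $R$ on the ratio between the largest and the smallest value of a density: a fixed partition into $n$ intervals of equal length then guarantees $1/(nR)$ to everyone.

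It is natural to ask what happens if we bound the number of steps instead. Although the number $L$ in the proof of Lemma \ref{lem:chain} is enormous, each valuation in that proof singles out only a few of the $L$ intervals. As a result, the guarantee must decay polynomially in the number of steps.

\begin{proposition}\label{prop:steps}
No pairwise strategy-proof rule on $\V_K$ guarantees $8K^{-1/4}$ to two distinct agents.
\end{proposition}

\begin{proof}
Suppose that such a rule exists, and let $\gamma=8K^{-1/4}$. Then $\gamma\leq1/2$, as before. Let the remaining agents report the constant valuation. The proof of Theorem \ref{th:main} applies Lemma \ref{lem:chain} with $m=2\ell$, where $\ell\leq401/\gamma^3$. Hence $k=\lceil4\ell/\gamma\rceil\leq1605/\gamma^4$. The only valuations used in the two proofs are the components of the profiles $r^T$, which have at most $2k+1$ steps, and the valuations $v_{a,b}$, which have at most $2m+1\leq2k+1$ steps. Since $2k+1\leq4096/\gamma^4=K$, all of them belong to $\V_K$. Both proofs therefore apply to the given rule, and they produce a manipulation by one or two agents.
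\end{proof}

\section{Final remarks}\label{sec:final}

Table \ref{tab} lists the combinations of properties shown here to be incompatible. Each holds for every $n\geq2$ and allows cake to be discarded.

\begin{table}[h]
\small\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Cor.\ \ref{cor:char} & Cor.\ \ref{cor:osp} & Th.\ \ref{th:bossy} & Prop.\ \ref{prop:steps}\\
\hline\hline
Domain & $\V$ & $\V$ & $\V$ & $\V_K$\\ \hline
Pairwise strategy-proofness & $+$ & & & $+$\\ \hline
Obvious strategy-proofness & & $+$ & & \\ \hline
Strategy-proofness and non-bossiness & & & $+$ & \\ \hline
Two positive guarantees & $+$ & $+$ & & \\ \hline
Two guarantees of $8K^{-1/4}$ & & & & $+$\\ \hline
Proportionality & & & $+$ & \\ \hline
\end{tabular}
\caption{\emph{Incompatible properties of deterministic cake-cutting rules.}}\label{tab}
\end{table}

The message of Theorem \ref{th:main} is that discarding cake cannot protect a deterministic rule against collusion. Whatever the rule throws away, it must hand out actual sets, and agents whose interest is concentrated on suitable parts of those sets can obtain an almost waste-free division by coordinating their reports.

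What remains of (Q1) and (Q2) concerns rules that are strategy-proof but open to joint manipulation. A positive answer to (Q2) would require a rule that every pair of agents can manipulate. A positive answer to (Q1), with pieces that are finite unions of intervals, would require one that is also bossy. Lemma \ref{lem:chain} uses no incentive property, so it applies to such rules as well. The missing step is a substitute for inequality \eqref{eq:lower} that relies on individual incentives alone.

\begin{thebibliography}{99}

\bibitem[Amanatidis et al.(2017)]{amanatidis2017}
Amanatidis, G., G. Birmpas, G. Christodoulou, and E. Markakis (2017): ``Truthful allocation mechanisms without payments: Characterization and implications on fairness,'' in \emph{Proceedings of the ACM Conference on Economics and Computation}. arXiv:1705.10706.

\bibitem[Aziz and Ye(2014)]{aziz2014}
Aziz, H. and C. Ye (2014): ``Cake cutting algorithms for piecewise constant and piecewise uniform valuations,'' in \emph{Proceedings of the Conference on Web and Internet Economics}. arXiv:1307.2908.

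\bibitem[Babaioff and Manaker Morag(2024)]{babaioff2024}
Babaioff, M. and N. Manaker Morag (2024): ``On truthful mechanisms without Pareto-efficiency: Characterizations and fairness,'' arXiv:2411.11131.

\bibitem[Bei et al.(2017)]{bei2017}
Bei, X., N. Chen, G. Huzhang, B. Tao, and J. Wu (2017): ``Cake cutting: Envy and truth,'' in \emph{Proceedings of the International Joint Conference on Artificial Intelligence}.

\bibitem[Br\^anzei and Miltersen(2015)]{branzei2015}
Br\^anzei, S. and P. B. Miltersen (2015): ``A dictatorship theorem for cake cutting,'' in \emph{Proceedings of the International Joint Conference on Artificial Intelligence}.

\bibitem[Bu et al.(2023)]{bu2023}
Bu, X., J. Song, and B. Tao (2023): ``On existence of truthful fair cake cutting mechanisms,'' \emph{Artificial Intelligence}, 319, 103904. Preliminary version by B. Tao in EC 2022. arXiv:2104.07387.

\bibitem[Chen et al.(2013)]{chen2013}
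Chen, Y., J. K. Lai, D. C. Parkes, and A. D. Procaccia (2013): ``Truth, justice, and cake cutting,'' \emph{Games and Economic Behavior}, 77, 284--297.

\bibitem[Cole et al.(2013)]{cole2013}
Cole, R., V. Gkatzelis, and G. Goel (2013): ``Mechanism design for fair division,'' in \emph{Proceedings of the ACM Conference on Electronic Commerce}. arXiv:1212.1522.

\bibitem[Li(2017)]{li2017}
Li, S. (2017): ``Obviously strategy-proof mechanisms,'' \emph{American Economic Review}, 107, 3257--3287.

\bibitem[Menon and Larson(2017)]{menon2017}
Menon, V. and K. Larson (2017): ``Deterministic, strategyproof, and fair cake cutting,'' in \emph{Proceedings of the International Joint Conference on Artificial Intelligence}. arXiv:1705.06306.

\bibitem[Moran et al.(1985)]{moran1985}
Moran, S., M. Snir, and U. Manber (1985): ``Applications of Ramsey's theorem to decision tree complexity,'' \emph{Journal of the ACM}, 32, 938--949.

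\bibitem[Mossel and Tamuz(2010)]{mossel2010}
Mossel, E. and O. Tamuz (2010): ``Truthful fair division,'' in \emph{Proceedings of the Symposium on Algorithmic Game Theory}. arXiv:1003.5480.

\bibitem[Ramsey(1930)]{ramsey1930}
Ramsey, F. P. (1930): ``On a problem of formal logic,'' \emph{Proceedings of the London Mathematical Society}, 30, 264--286.

\bibitem[Satterthwaite and Sonnenschein(1981)]{satterthwaite1981}
Satterthwaite, M. A. and H. Sonnenschein (1981): ``Strategy-proof allocation mechanisms at differentiable points,'' \emph{Review of Economic Studies}, 48, 587--597.

\bibitem[Schummer(1997)]{schummer1997}
Schummer, J. (1997): ``Strategy-proofness versus efficiency on restricted domains of exchange economies,'' \emph{Social Choice and Welfare}, 14, 47--56.

\bibitem[Serizawa(2006)]{serizawa2006}
Serizawa, S. (2006): ``Pairwise strategy-proofness and self-enforcing manipulation,'' \emph{Social Choice and Welfare}, 26, 305--331.

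\bibitem[Serizawa and Weymark(2003)]{serizawa2003}
Serizawa, S. and J. A. Weymark (2003): ``Efficient strategy-proof exchange and minimum consumption guarantees,'' \emph{Journal of Economic Theory}, 109, 246--263.

\bibitem[Yao(1981)]{yao1981}
Yao, A. C. (1981): ``Should tables be sorted?'' \emph{Journal of the ACM}, 28, 615--628.

\end{thebibliography}

\end{document}
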